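\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldim}{\underline{\dim}_{\mathrm{M}}}
\newcommand{\udim}{\overline{\dim}_{\mathrm{M}}}
\newcommand{\dimL}{\dim_{\mathrm{L}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[The chaos game on arbitrary attractors]{The convergence rate of the chaos game\\ on arbitrary attractors and under slow mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

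\begin{document}

\begin{abstract}
B\'ar\'any, Jurga and Kolossv\'ary showed that the almost sure growth exponent of the cover time of the chaos game is the Minkowski dimension of its stationary measure. They assumed that the attractor has positive lower dimension, that the driving measure has one-sided exponential decay of correlations and that the maps are strict contractions, and they asked whether each assumption can be relaxed. We answer the three questions. The lower dimension assumption can be dropped whenever the conditional probabilities of the maps are bounded below, in particular for all fully supported Bernoulli and Gibbs measures. It cannot be dropped in general, even for Markov measures. Exponential decay can be replaced by $\phi$-mixing at any rate or by superpolynomial $\alpha$-mixing, while $\alpha$-mixing at rate $n^{-\theta}$ determines the exponent up to the sharp factor $1+1/\theta$. Neutral fixed points are allowed. For Bernoulli measures and arbitrary strict contractions we find the cover time almost surely up to logarithmic factors.
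\end{abstract}

\maketitle

\section{Introduction}

Barnsley's \emph{chaos game}~\cite{Barnsley} draws the attractor $\Lambda$ of an iterated function system (IFS) by applying randomly chosen maps of the system, one after another, to a starting point. Its running time at resolution $r$ is the \emph{cover time} $T_r$, the number of steps after which the orbit is $r$-dense in $\Lambda$.

Jurga and Morris~\cite{JM} estimated the expected cover time for self-similar sets with the open set condition, when the maps are chosen independently. B\'ar\'any, Jurga and Kolossv\'ary~\cite[Theorem~2.1]{BJK} found the almost sure behaviour in far greater generality: the lower and upper limits of $\log T_r/(-\log r)$ are the lower and upper Minkowski dimensions of the stationary measure, for every starting point. Their theorem assumes strict contraction, positive lower dimension of $\Lambda$, and the exponential mixing condition~\eqref{eq:decay} below. In~\cite[Remark~2.3]{BJK} they suggest that the mixing condition is necessary and that the lower dimension condition is not, and in~\cite[Questions~6.1--6.3]{BJK} they ask about all three hypotheses. They remove the lower dimension condition for strongly separated systems with two bi-Lipschitz compositions~\cite[Proposition~3.3]{BJK}.

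Much of the later work concerns expanding maps. Jurga and Todd studied expected cover times~\cite{JT} and blanket times~\cite{JT2}. Zhao~\cite{Zhao} proved the almost sure law for exponentially $\psi$-mixing Markov interval maps and showed that it fails for some irrational rotations, leaving $\phi$-mixing, $\alpha$-mixing and polynomial rates open. In those papers the process is stationary from the outset, so the difficulty caused by an arbitrary starting point does not arise. For the time to hit a single shrinking ball, superpolynomial and polynomial decay of correlations were treated in~\cite{Galatolo,GRS}.

\subsection*{Setup}
Let $(\Lambda,d)$ be a compact metric space with more than one point, and let $\mathcal F=\{f_1,\dots,f_N\}$ be self-maps of $\Lambda$ with $\Lambda=\bigcup_i f_i(\Lambda)$. Let $\mu$ be an ergodic invariant probability measure for the shift $\sigma$ on $\Sigma=\{1,\dots,N\}^{\N}$. A word $w=w_1\dots w_n$ has length $|w|=n$, defines a cylinder $[w]\subset\Sigma$, and acts on $\Lambda$ in the order used by the chaos game:
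\[
x\cdot w:=f_{w_n}\circ\dots\circ f_{w_1}(x).
\]
Our standing assumption is that, for some $0<a<1$ and some word $u$ with $\mu([u])>0$,
\begin{equation}\label{eq:contr}
\text{every $f_i$ is $1$-Lipschitz and $x\mapsto x\cdot u$ is $a$-Lipschitz.}
\end{equation}
We call $\mathcal F$ \emph{strictly contracting} if every $f_i$ is $a$-Lipschitz, which is the case considered in~\cite{BJK}. Condition~\eqref{eq:contr} also admits parabolic systems. The maps may overlap and need not be injective.

For $\ii=i_1i_2\ldots\in\Sigma$ and $x_0\in\Lambda$ put $x_n=x_0\cdot i_1\dots i_n$. With $B(x,r)$ denoting the open ball, set
\[
T_r(\ii,x_0):=\inf\Big\{n\ge0:\ \Lambda=\bigcup_{j=0}^nB(x_j,r)\Big\}.
\]
Let $\PP$ be the extension of $\mu$ to two-sided sequences. Almost surely $u$ occurs infinitely often in the past, so the sets $\Lambda\cdot i_{n-k}\dots i_n$ decrease to a point $X_n$ as $k\to\infty$. The sequence $(X_n)$ is stationary and $X_n=f_{i_n}(X_{n-1})$. We write $\nu$ for the law of $X_0$; this is the measure $\overleftarrow{\nu}$ of~\cite{BJK}. We assume throughout that $\nu$ has full support, as the definition of Minkowski dimension requires.

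We say that $\mu$ is \emph{non-null} if there is $p>0$ such that
\begin{equation}\label{eq:nonnull}
\mu([wi])\ge p\,\mu([w])\quad\text{for all words $w$ and letters $i$.}
\end{equation}
Examples are Bernoulli measures (always taken with positive weights), Markov measures with positive transition matrix and Gibbs measures of H\"older potentials on $\Sigma$. If $\mu$ is non-null and $\max_{|w|=n}\diam(\Lambda\cdot w)\to0$, then $\nu$ automatically has full support.

\subsection*{Main contribution}
We show that the conclusion of~\cite[Theorem~2.1]{BJK} holds on \emph{every} attractor when $\mu$ is non-null, under~\eqref{eq:contr} and a much weaker mixing condition. We also show that both expectations in~\cite[Remark~2.3]{BJK} need correcting: exponential decay is not necessary, and within the class of measures with exponential decay the lower dimension condition cannot simply be deleted. Finally, we determine how far the exponent can move under polynomial mixing.

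\subsection{Minkowski dimension and mixing rates}
Let $m(r):=\min_{y\in\Lambda}\nu(B(y,r))>0$. By~\cite[Lemma~1.1]{BJK}, the Minkowski dimensions introduced by Falconer, Fraser and K\"aenm\"aki~\cite{FFK} are
\[
\ldim\nu=\liminf_{r\to0}\frac{\log m(r)}{\log r},\qquad \udim\nu=\limsup_{r\to0}\frac{\log m(r)}{\log r}.
\]
Their common value, if any, is $\dim_{\mathrm M}\nu$. Positive lower dimension, $\dimL\Lambda>0$, means that for some $c_0,s_0>0$ and all $0<r<R\le\diam\Lambda$, no ball of radius $R$ is covered by fewer than $c_0(R/r)^{s_0}$ balls of radius $r$.

The measure $\mu$ has \emph{one-sided exponential decay} if, for some $\kappa,\eps>0$, all words $v,w$ and all $n\ge0$,
\begin{equation}\label{eq:decay}
\mu([v]\cap\sigma^{-|v|-n}[w])\le(1+\kappa2^{-\eps n})\mu([v])\mu([w]).
\end{equation}
For a union $A$ of cylinders of length $k$ with $\mu(A)>0$, let
\[
\Gamma_n(A,k):=\sup_{F\text{ Borel}}\big|\mu(A\cap\sigma^{-k-n}F)-\mu(A)\mu(F)\big|.
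\]
The usual mixing coefficients are $\alpha(n)=\sup\Gamma_n(A,k)$ and $\phi(n)=\sup\Gamma_n(A,k)/\mu(A)$, with suprema over all such pairs $(A,k)$. The measure is $\alpha$-mixing or $\phi$-mixing if the corresponding coefficient tends to $0$. To treat both at once, put
\[
\gamma(n):=\sup\{\mu(A):\ \Gamma_n(A,k)>\mu(A)/4\},\qquad
\theta(\mu):=\liminf_{n\to\infty}\frac{\log\gamma(n)}{-\log n}\in[0,\infty],
\]
where $\sup\emptyset=0$. Then $\gamma(n)\le4\alpha(n)$, and $\gamma(n)=0$ whenever $\phi(n)\le1/4$. Hence:
\begin{itemize}
\item $\theta(\mu)\ge\theta$ if $\alpha(n)\le n^{-\theta+o(1)}$;
\item $\theta(\mu)=\infty$ if $\alpha(n)$ decays superpolynomially, or if $\mu$ is $\phi$-mixing at any rate.
\end{itemize}
Condition~\eqref{eq:decay}, extended to a Borel set and its complement, gives $\phi(n)\le\kappa2^{-\eps n}$.

\section{Main results}\label{sec:results}

Our first theorem contains~\cite[Theorem~2.1]{BJK}. We use the convention $1/\infty=0$.

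\begin{thm}\label{thm:main}
Let $\mathcal F$ and $\mu$ satisfy~\eqref{eq:contr} and $\theta=\theta(\mu)>0$. Suppose that $\mu$ is non-null or that $\dimL\Lambda>0$. Then for $\mu$-a.e.\ $\ii$ and every $0<\eps<1$ there is $r_0>0$ such that, for all $r<r_0$ and all $x_0\in\Lambda$,
\begin{equation}\label{eq:sandwich}
\frac{r^{\eps}}{m(r^{1-\eps})}\le T_r(\ii,x_0)\le\frac{r^{-\eps}}{m(r/8)^{1+1/\theta+\eps}}.
\end{equation}
Consequently, for $\mu$-a.e.\ $\ii$ and every $x_0\in\Lambda$,
\begin{align*}
\ldim\nu&\le\liminf_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\le\Big(1+\frac1\theta\Big)\ldim\nu,\\
\udim\nu&\le\limsup_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\le\Big(1+\frac1\theta\Big)\udim\nu.
\end{align*}
In particular, the two limits equal $\ldim\nu$ and $\udim\nu$ if $\mu$ is $\phi$-mixing or superpolynomially $\alpha$-mixing.
\end{thm}

The proof of the lower bounds uses no mixing, and the proof of the upper bounds uses neither~\eqref{eq:nonnull} nor the lower dimension. For the classical chaos game the errors are only logarithmic, again with no condition on the attractor.

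\begin{thm}\label{thm:bernoulli}
Let $\mathcal F$ be any strictly contracting IFS and $\mu$ any Bernoulli measure. There is $C>0$ such that for $\mu$-a.e.\ $\ii$, all sufficiently small $r$ and all $x_0\in\Lambda$,
\[
(\log(1/r))^{-C}\le m(r)\,T_r(\ii,x_0)\le C(\log(1/r))^{2}.
\]
\end{thm}

If $\mu$ is not non-null and $\dimL\Lambda=0$, a well-chosen starting point can change the exponent.

\begin{thm}\label{thm:counter}
There are strictly contracting systems on the line and measures $\mu$ satisfying~\eqref{eq:decay}, with $\nu$ fully supported on $\Lambda$, of each of the following kinds.
\begin{enumerate}[(a)]
\item $\mathcal F$ is the strongly separated system $\{x^2,\ x^2+3/16\}$ on $[0,1/4]$, the measure $\mu$ has full support, and almost surely
\[
\limsup_{r\to0}\frac{\log T_r(\ii,0)}{-\log r}\le1<\frac32<\udim\nu.
\]
\item $\mu$ is a mixing Markov measure on four letters, $\ldim\nu=2$, $\udim\nu=4$, and for some $x_0\in\Lambda$, almost surely
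\[
\liminf_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\le1,\qquad\limsup_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\le2.
\]
\end{enumerate}
\end{thm}

The factor $1+1/\theta$ is optimal for every $\theta$. Thus no polynomial rate of $\alpha$-mixing guarantees the dimension formula, and neither does ergodicity.

\begin{thm}\label{thm:sharp}
Let $\mathcal F=\{x/3,\ (x+2)/3\}$ and $0\le\theta<\infty$. There is a fully supported $\alpha$-mixing measure $\mu$ with $\alpha(n)\le n^{-\theta+o(1)}$ and $\dim_{\mathrm M}\nu=\log8/\log3$ such that, for $\mu$-a.e.\ $\ii$ and every $x_0\in\Lambda$,
\[
\lim_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}=\Big(1+\frac1\theta\Big)\dim_{\mathrm M}\nu.
\]
For $\theta=0$ the limit is infinite.
\end{thm}

\subsection{A parabolic example}
Estimate~\eqref{eq:sandwich} remains informative when the Minkowski dimension is infinite. Take $f_1(x)=x/(1+x)$ and $f_2(x)=(1+x)/2$ on $[0,1]$, with Bernoulli weights $p_1,p_2\ge p$. Both maps send an interval of length $t$ to one of length at most $t/(1+t)$, so $m(1/n)\ge p^n$. Also $X_0<1/(n+1)$ forces the last $n$ letters to be $1$, so $m(1/(n+1))\le p_1^n$. Thus $\log(1/m(r))$ is comparable to $1/r$, and almost surely, for every $x_0$,
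\[
\lim_{r\to0}\frac{\log\log T_r(\ii,x_0)}{-\log r}=1.
\]
Laws of this type for expanding maps with infinitely many branches appear in~\cite{Zhao}.

\subsection*{Structure of paper}
Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:bernoulli}, given two estimates for walks on finite graphs. These estimates are the core of the paper and are proved in Section~\ref{sec:light}. The examples are constructed in Section~\ref{sec:examples}, and Section~\ref{sec:questions} records what remains open.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:bernoulli}}\label{sec:proof}

As in~\cite{BJK}, we apply the Borel--Cantelli lemma along dyadic scales.

\begin{prop}\label{prop:lower}
In each of the following cases there is $C\ge2$ such that almost surely, for all large $k$ and all $x_0\in\Lambda$,
\[
T_{2^{-k}}(\ii,x_0)\ge\frac{b_k}{k^4\,m(k^C2^{-k})}.
\]
\begin{enumerate}[(i)]
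\item $\dimL\Lambda>0$ and $b_k=1$.
\item $\mu$ is non-null and $b_k=2^{-\eps k}$, where $\eps>0$ is arbitrary.
\item $\mathcal F$ is strictly contracting, $\mu$ is Bernoulli and $b_k=k^{-C}$.
\end{enumerate}
\end{prop}

We state the upper bound for subsets of $\Lambda$, since the examples need this.

\begin{prop}\label{prop:upper}
Let $\theta=\theta(\mu)>0$ and $\eps>0$. Let $\Lambda_k\subset\Lambda$ and $m_k\in(0,1]$ satisfy $\nu(B(y,2^{-k}))\ge m_k$ for all $y\in\Lambda_k$. Then almost surely, for all large $k$ and all $x_0\in\Lambda$,
\[
\Lambda_k\subset\bigcup_{0\le n\le n_k}B(x_n,2^{-k+2}),\qquad\text{where } n_k=2^{\eps k}m_k^{-1-1/\theta-\eps}.
\]
If $\mathcal F$ is strictly contracting and $\mu$ is Bernoulli, one can take $n_k=Ck\log(k/m_k)/m_k$ for a constant $C$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bernoulli}]
Both $T_r$ and $m(r)$ are monotone in $r$. Use Proposition~\ref{prop:lower} with $2^{-k-1}<r\le2^{-k}$. Use Proposition~\ref{prop:upper} with $\Lambda_k=\Lambda$, $m_k=m(2^{-k})$ and $2^{-k+2}\le r<2^{-k+3}$. Letting $\eps$ run through a sequence tending to $0$ gives~\eqref{eq:sandwich}. The rest of Theorem~\ref{thm:main} follows on taking logarithms.

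In the setting of Theorem~\ref{thm:bernoulli}, every $y\in\Lambda$ has the form $f_i(z)$, and $\nu(B(y,ar))\ge p\,\nu(B(z,r))$. So $m(ar)\ge p\,m(r)$. Iterating gives $\log(1/m(r))=O(\log(1/r))$ and $m(tr)\le p^{-1}t^{\log p/\log a}m(r)$ for $t\ge1$. Now apply the Bernoulli cases of the two propositions.
\end{proof}

\subsection{Lower bound, proof of Proposition~\ref{prop:lower}}

By the ergodic theorem, $i_1\dots i_n$ almost surely contains at least $n\mu([u])/(2|u|)$ disjoint copies of $u$ for all large $n$. Both $x_n$ and $X_n$ lie in $\Lambda\cdot i_1\dots i_n$. Hence there is a constant $K\in\N$ such that almost surely, for all large $k$,
\begin{equation}\label{eq:couple}
d(x_n,X_n)<2^{-k}\quad\text{for all $n\ge Kk$ and all $x_0\in\Lambda$.}
\end{equation}
The stationary orbit is slow to enter a set of small measure. So the task is to show that the first $Kk$ points of the actual orbit cannot visit all such sets. In~\cite{BJK} the lower dimension supplies more than $Kk$ of them. In general there may be fewer, and we study the order in which they can be visited.

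Fix $\delta>0$. Call two points of $\Lambda$ equivalent if they are joined by a finite chain with steps shorter than $\delta$. We call the classes \emph{states}, denote the set of states by $V$, and write $\widehat x$ for the state of $x$. States are open, so they are finite in number, compact and of positive measure. Being $1$-Lipschitz, $f_i$ maps each state $z$ into a single state, which we denote by $z\cdot i$. This makes $V$ a directed graph with labelled edges $z\to z\cdot i$.

\begin{lma}\label{lem:graph}
\begin{enumerate}[(a)]
\item The graph $V$ is strongly connected.
\item A word that acts on $\Lambda$ as a strict contraction fixes exactly one state. This applies to every word containing $u$.
\item If $\mu$ is non-null, then $\PP(\widehat X_0=z,\ i_1=i)\ge p\,\nu(z)$ for all $z$ and $i$. In particular, $\nu(z\cdot i)\ge p\,\nu(z)$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) Let $U$ be the union of the states reachable from $z$, and take $x_0\in z$. By~\eqref{eq:couple}, almost surely $X_n\in U$ for all large $n$. Stationarity gives $\nu(U)=1$, so $U=\Lambda$.

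(b) Since states are compact, a state is mapped into itself if and only if it contains the unique fixed point of the contraction.

(c) The point $X_0$ is a function of $(i_n)_{n\le0}$, and~\eqref{eq:nonnull} gives $\PP(i_1=i\mid i_0,i_{-1},\dots)\ge p$.
\end{proof}

Suppose that $\mu$ is non-null, and note that $p\le1/2$. Let $\nu_*=\min_{z\in V}\nu(z)$ and define the \emph{height} $H(z)\ge0$ by $\nu(z)=\nu_*p^{-H(z)}$. By Lemma~\ref{lem:graph}(c),
\begin{equation}\label{eq:drop}
H(z\cdot i)\ge H(z)-1.
\end{equation}
For integers $W\ge1$ and $L\ge2$, define the set of \emph{light} states and the probability of covering it quickly:
\[
E:=\{z\in V:H(z)\le W\},\qquad
\Pi:=\max_{z\in V}\mu\big(E\subset\{z\cdot i_1\dots i_n:0\le n<L\}\big).
\]
The constants in the next two propositions do not depend on $\delta$.

\begin{prop}\label{prop:A}
Let $\mu$ be non-null and $A\in\N$. There are $c,W_0>0$ such that $\Pi\le e^{-cW}$ whenever $E\ne V$, $W\ge W_0$ and $\#E\le L\le AW$.
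\end{prop}

\begin{prop}\label{prop:B}
Let $\mathcal F$ be strictly contracting and $\mu$ Bernoulli. There are $c,C_0>0$ such that $\Pi\le L^{C_0}e^{-cW}$ whenever $E\ne V$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k$ be large, $\delta=2^{-k}$ and $L=Kk$. In case (ii) take $W=\lfloor\eps k/\log_2(1/p)\rfloor$, so that $L\le AW$ for a fixed $A$. In case (iii) take $W=\lceil C_1\log k\rceil$, with $C_1$ so large that $L^{2+C_0}e^{-cW}$ is summable in $k$. Choose $C\ge2$ such that $Cs_0>1$ in case (i) and $p^W\ge k^{-C}$ in case (iii). Thus $p^W\ge b_k$ in cases (ii) and (iii). Put $R=k^C\delta$ and choose $y$ with $\nu(B(y,R))=m(R)$.

We shall find non-random sets $U_k$ with $0<\nu(U_k)\le(L+1)m(R)/b_k$ such that almost surely, for all large $k$ and all $x_0$ with $T_\delta(\ii,x_0)<\infty$,
\begin{equation}\label{eq:visit}
X_n\in U_k\quad\text{for some }1\le n\le T_\delta(\ii,x_0).
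\end{equation}
This suffices. Indeed, by stationarity, the probability that $X_n\in U_k$ for some $1\le n\le1/(k^2\nu(U_k))$ is at most $k^{-2}$. So almost surely $T_\delta(\ii,x_0)>1/(k^2\nu(U_k))\ge b_k/(k^4m(R))$ for all large $k$ and all $x_0$.

Suppose first that $B(y,R/2)$ contains $L+1$ points at mutual distance at least $2\delta$. The $\delta$-ball around one of them contains none of $x_0,\dots,x_{L-1}$, so it contains some $x_n$ with $L\le n\le T_\delta$. By~\eqref{eq:couple}, we can take $U_k=B(y,R)$.

Otherwise $B(y,R/2)$ is covered by $L$ balls of radius $2\delta$. In case (i) this is impossible, since $c_0(k^C/4)^{s_0}>L$. So we are in case (ii) or (iii). The state $\widehat y$ lies in $B(y,R/2)$. Indeed, $(3L+1)\delta\le R/2$, so a chain from $y$ leaving this ball would contain, for each $0\le j\le L$, a point whose distance from $y$ is in $[3j\delta,(3j+1)\delta)$. These would be $L+1$ points of the excluded kind. Therefore $\nu_*\le m(R)$, and each light state has measure at most $m(R)/b_k$.

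A $\delta$-dense set meets every state, and $\widehat x_n=\widehat X_n$ for $n\ge L$ by~\eqref{eq:couple}. There are three possibilities.
\begin{itemize}
\item If $\#E>L$, let $U_k$ be a union of $L+1$ light states. One of them is missed by $x_0,\dots,x_{L-1}$, which gives~\eqref{eq:visit}.
\item If $\#E\le L$ and $E=V$, take $U_k=\Lambda$. Then~\eqref{eq:visit} holds because $T_\delta\ge1$.
\item If $\#E\le L$ and $E\ne V$, let $U_k$ be the union of the light states. Consider the event that $E\subset\{\widehat x_0,\dots,\widehat x_{L-1}\}$ for some $x_0$. Summing over the time and the state at which $E$ is first entered bounds its probability by $L^2\Pi$. This is summable in $k$ by Proposition~\ref{prop:A} or~\ref{prop:B}. Outside this event~\eqref{eq:visit} holds.\qedhere
\end{itemize}
\end{proof}

\subsection{Upper bound, proof of Proposition~\ref{prop:upper}}

The argument in~\cite{BJK} applies the mixing inequality once for each attempt to hit a ball, and so needs very small errors. We first use a standard last-visit decomposition to get a hitting probability of $1/2$. After that, errors of size $1/4$ do no harm.

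\begin{lma}\label{lem:hit}
Let $A$ be a union of cylinders of length $\ell$. Let $g\in\N$ and $0<\eta\le1/2$ satisfy $\gamma(g)\le\eta<\mu(A)$. With probability at least $1-\eta$, one of the words defining $A$ occurs within the first $15(\ell+g)\log(1/\eta)/\mu(A)$ letters of $\ii$.
\end{lma}

\begin{proof}
Let $J=\lceil2/\mu(A)\rceil\le3/\mu(A)$ and $F=\bigcup_{0\le j<J}\sigma^{-j(\ell+g)}A$. The sets $\sigma^{-j(\ell+g)}(A\setminus\sigma^{-\ell-g}F)$ with $0\le j<J$ are disjoint subsets of $F$. As $\mu(A)>\gamma(g)$, we get $\mu(F)\ge J\mu(A)(3/4-\mu(F))$. Hence $\mu(F)\ge1/2$.

Put $b=J(\ell+g)$. The event $A_n=\bigcap_{0\le j<n}\sigma^{-jb}(\Sigma\setminus F)$ depends on the first $nb-g$ letters. If $\mu(A_n)>\gamma(g)$, then $\mu(A_{n+1})\le(1/2+1/4)\mu(A_n)$. So $\mu(A_n)\le\max\{(3/4)^n,\eta\}$. Now take $n=\lceil\log(1/\eta)/\log(4/3)\rceil\le5\log(1/\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
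Let $k$ be large, $\delta=2^{-k}$ and $\eta=m_k/k^2$. Let $g$ be the least positive integer with $\gamma(g)\le\eta$. Then $g=O(\eta^{-1/\theta'})$ for every $0<\theta'<\theta$. Fix $K'\in\N$ with $a^{K'k}\diam\Lambda<2^{-k}$ for all $k\ge1$, and set
\[
\ell=K'k\,\big\lceil15(|u|+g)\log(1/\eta)/\mu([u])\big\rceil.
\]
Apply Lemma~\ref{lem:hit} to $[u]$ in each of $K'k$ consecutive blocks. It shows that $\diam(\Lambda\cdot i_1\dots i_\ell)<\delta$ except with probability at most $K'k\eta\le m_k/2$. If $\mathcal F$ is strictly contracting, the same holds with $\ell=K'k$.

Let $Y$ be a maximal subset of $\Lambda_k$ with mutual distances at least $2\delta$. The balls $B(y,\delta)$, $y\in Y$, are disjoint, so $\#Y\le1/m_k$. Let $A_y$ be the union of the cylinders $[w]$ with $|w|=\ell$ and $\Lambda\cdot w\subset B(y,2\delta)$. Since $X_\ell\in\Lambda\cdot i_1\dots i_\ell$, we have
\[
\mu(A_y)\ge\nu(B(y,\delta))-m_k/2\ge m_k/2>\eta.
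\]
By Lemma~\ref{lem:hit}, except with probability at most $\eta\,\#Y\le k^{-2}$, a word of every $A_y$ occurs by time
\[
30(\ell+g)\log(1/\eta)/m_k=O\big(kg\,(\log(1/\eta))^2/m_k\big).
\]
By then every orbit has entered every ball $B(y,2\delta)$, $y\in Y$, and these balls cover $\Lambda_k$. Choose $\theta'$ with $1/\theta'<1/\theta+\eps$ and apply the Borel--Cantelli lemma. For the last assertion use $g=1$ and $\ell=K'k$.
\end{proof}

\section{Covering the light states}\label{sec:light}

Proposition~\ref{prop:A} resembles the theorems of Benjamini, Gurel-Gurevich and Morris~\cite{BGM} and of Dubroff and Kahn~\cite{DK} that a random walk on a graph is exponentially unlikely to cover it in linear time. Our walks need not be reversible or Markov, and we do not use those results. Both proofs below exploit the scarcity of cycles expressed by Lemma~\ref{lem:graph}(b).

Throughout this section $E\ne V$. Fix a shortest path $\xi_0\to\xi_1\to\cdots$ from $V\setminus E$ to a state of height $0$, and call it the \emph{descent}. Its states after $\xi_0$ are distinct and light, so its length is at most $\#E$.

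\subsection{Non-null measures, proof of Proposition~\ref{prop:A}}

We place many traps along the descent. A trap is a word of bounded length after which it is very expensive to return to the descent. A walk that covers $E$ falls into a fixed proportion of the traps, and cannot afford this within $L$ steps.

For each integer $0\le h\le W$, let $t_h$ be the first index $t$ with $H(\xi_t)\le h$. Put $z_h=\xi_{t_h}$ and $Z=\{z_0,\dots,z_W\}$. By~\eqref{eq:drop},
\[
h-1<H(z_h)\le h,\qquad 1\le t_W<\dots<t_0\le L.
\]
Define the \emph{cost} of a path of length $n$ from $x$ to $y$ to be $2n+H(y)-H(x)$. Cost is additive under concatenation, and by~\eqref{eq:drop} it is at least $\max\{n,|H(y)-H(x)|\}$. Let $\Delta(x)$ be the least cost of a path from $x$ to $Z$.

For an even integer $D$ put $\ell(D)=|u|+24AD$ and $s(D)=\lceil144AD\,\ell(D)\,p^{-\ell(D)}\rceil$. Fix even integers $D_1,\dots,D_{48A}$ with $D_{j+1}\ge2s(D_j)$, each so large that it satisfies
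\begin{equation}\label{eq:D}
D\ge|u|+2\quad\text{and}\quad24AD\,p^{D-1}<p^{|u|+2}.
\end{equation}
The intervals $(D_j/2,s(D_j)]$ are disjoint and $\#E\le AW$. So for some $D=D_j$, writing $\ell=\ell(D)$ and $s=s(D)$,
\begin{equation}\label{eq:pigeon}
\#\{x\in E:\ D/2<\Delta(x)\le s\}\le W/48.
\end{equation}
From now on $W$ is large in terms of $A,N,p,|u|$ and the $D_j$.

A \emph{level} is a positive multiple $h$ of $2D$ with $h+D\le W$. There are at least $W/(3D)$ levels, and their windows $J_h=\{x:h-D<H(x)\le h+D\}$ are disjoint subsets of $E$. Call a level $h$ \emph{good} if
\begin{enumerate}[(G1)]
\item $\#J_h\le24AD$;
\item fewer than $D/2$ states $x\in J_h$ satisfy $D/2<\Delta(x)\le s$;
\item $t_h-t_{\min\{h+s,W\}}\le24ADs$;
\item no word of length at most $s+24ADs$ that contains $u$ fixes $z_h$.
\end{enumerate}
Each condition fails for at most $W/(24D)$ levels. For (G1) use $\#E\le AW$, and for (G2) use~\eqref{eq:pigeon}. For (G3) use $\sum_{h=0}^W(t_h-t_{\min\{h+s,W\}})\le sL\le sAW$. By Lemma~\ref{lem:graph}(b), (G4) fails for at most $N^{s+24ADs+1}$ levels. So there are at least $W/(6D)$ good levels.

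\begin{claim}\label{claim:climb}
For each good $h$ there is a word $v_h$, beginning with $u$ and of length at most $\ell$, such that $H(z_h\cdot v_h)>h+D$.
\end{claim}

\begin{proof}
Let $x=z_h\cdot u$. If $H(x)>h+D$, take $v_h=u$. Otherwise $x$ lies in $J'=\{y:h-D+1<H(y)\le h+D\}$, by~\eqref{eq:drop} and~\eqref{eq:D}. Let $S$ be the set of states reachable from $x$ by paths inside $J'$. Since $\#S\le24AD$, it suffices to find an edge from $S$ to a state of height greater than $h+D$.

Suppose there is none. Then every edge leaving $S$ ends at a state of $J_h$ of height at most $h-D+1$, so
\[
\PP(\widehat X_0\in S,\ \widehat X_1\notin S)\le24AD\,\nu_*p^{-h+D-1}.
\]
Now follow the descent from $\xi_0$ to $z_h$ and then read $u$. This path starts outside $S$, ends in $S$ and stays above height $h-1-|u|$. Apply Lemma~\ref{lem:graph}(c) to an edge at which it enters $S$. This gives
\[
\PP(\widehat X_0\notin S,\ \widehat X_1\in S)\ge\nu_*p^{-h+|u|+2}.
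\]
The two probabilities are equal by stationarity, which contradicts~\eqref{eq:D}.
\end{proof}

\begin{claim}\label{claim:trap}
If $h$ is good, every path from $z_h$ to $Z$ whose label begins with $v_h$ has cost greater than $s$.
\end{claim}

\begin{proof}
Suppose some such path has cost at most $s$. We may assume that its part after $v_h$ is a cheapest path from $z_h\cdot v_h$ to $Z$. Let $z_g$ be its endpoint.

If $g\ge h$, then $g\le h+s$, because $H(z_g)-H(z_h)\le s$. By (G3) the descent leads from $z_g$ to $z_h$ in at most $24ADs$ steps. This closes a cycle forbidden by (G4).

If $g<h$, the part after $v_h$ goes from above height $h+D$ to below height $h$. By~\eqref{eq:drop} it contains at least $D/2$ distinct states $y$ with $h+D/2<H(y)\le h+D$. For each of them, $\Delta(y)$ is the cost of the remainder of the path. Hence $D/2<H(y)-H(z_g)\le\Delta(y)\le s$, contradicting (G2).
\end{proof}

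Let $G=\{z_h:h\text{ good}\}$ and consider the walk $y_n=z\cdot i_1\dots i_n$ from any state $z$. Define stopping times
\[
\tau_1=\min\{n\ge0:y_n\in G\},\qquad\tau_{j+1}=\min\{n\ge\tau_j+\ell:y_n\in G\}.
\]
They are almost surely finite, by~\eqref{eq:nonnull} and Lemma~\ref{lem:graph}(a). Call $j$ a \emph{success} if the letters following time $\tau_j$ spell $v_h$, where $y_{\tau_j}=z_h$. This is decided by time $\tau_{j+1}$. It has conditional probability at least $p^\ell$ given the letters up to time $\tau_j$. Put $q=\lfloor W/(12D\ell)\rfloor\ge W/(24D\ell)$. The number of successes among $1,\dots,q$ then stochastically dominates a binomial variable with parameters $q$ and $p^\ell$.

Before time $\tau_{q+1}$ the walk makes at most $q\ell<\#G$ visits to $G$. So if it covers $E$ before time $L$, then $\tau_{q+1}<L$. In that case its path from time $\tau_1$ to time $\tau_{q+1}$ has cost at most $2L+W\le3AW$. By Claim~\ref{claim:trap}, the number of successes among $1,\dots,q$ is then at most
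\[
\frac{3AW}{s}\le\frac{p^\ell W}{48D\ell}\le\frac{p^\ell q}{2}.
\]
Chernoff's bound gives $\Pi\le\exp(-p^\ell q/8)$. Since $D$ belongs to a fixed finite list, this is at most $e^{-cW}$.\qed

\subsection{Bernoulli measures, proof of Proposition~\ref{prop:B}}

Here the walk on $V$ is an irreducible Markov chain, with transition matrix $P$ and stationary distribution $\nu$. Related chains on quotients of de Bruijn graphs appear in~\cite{JM,RSS}. Every non-empty word fixes exactly one state, so $\operatorname{tr}P^n=\sum_{|w|=n}\mu([w])=1$ for all $n\ge1$. Therefore
\begin{equation}\label{eq:det}
\det(I-\lambda P)=\exp\Big(-\sum_{n\ge1}\frac{\lambda^n}{n}\Big)=1-\lambda\qquad(0<\lambda<1).
\end{equation}
Take $\lambda=1-1/L\ge1/2$, and kill the chain independently with probability $1/L$ before each step. Let $g(x,y)$ be the probability that the killed chain started at $x$ visits $y$ at a positive time. The Markov property gives
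\begin{equation}\label{eq:g1}
g(x,y)g(y,x)\le g(x,x),\qquad g(x,y)\ge\tfrac p2\,g(x\cdot i,y).
\end{equation}
For $y\ne x$, an excursion of the unkilled chain from $x$ visits $y$ on average $\nu(y)/\nu(x)$ times. So the probability of reaching $y$ before returning to $x$ is at most $\nu(y)/\nu(x)$, and
\begin{equation}\label{eq:g2}
g(x,y)\le\nu(y)/\nu(x)+g(x,x)g(x,y).
\end{equation}
The next lemma combines~\eqref{eq:det} with a determinant identity familiar from loop-erased walks and Wilson's algorithm; see~\cite[Chapter~9]{LL}.

\begin{lma}\label{lem:det}
Let $x_1,\dots,x_n$ be distinct states. Let $\rho_j$ be the probability that the killed chain started at $x_j$ returns to $x_j$ without visiting $x_1,\dots,x_{j-1}$. Then $\sum_j\rho_j\le\log L$.
\end{lma}

\begin{proof}
We may extend the list to all of $V$. Let $d_j$ be the determinant of $I-\lambda P$ with the rows and columns of $x_1,\dots,x_{j-1}$ removed, and let $d_{n+1}=1$. By Cramer's rule, $d_{j+1}/d_j$ is the expected number of visits to $x_j$, starting from $x_j$, before the chain is killed or hits $\{x_1,\dots,x_{j-1}\}$. This number is $1/(1-\rho_j)$. Hence $\prod_j(1-\rho_j)=d_1=1/L$, and the lemma follows.
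\end{proof}

Set $\eta=10^{-4}$ and $\kappa=p\eta^2/2$, and fix an integer $D\ge3$ with $4p^{D-2}\le\kappa$. Consider the windows
\[
I_j=\{x:(2j-1)D\le H(x)\le2jD\}\subset E,\qquad1\le j\le W/(2D).
\]
If $x\in I_j$ and $y\in I_{j-k}$ with $k\ge1$, then $\nu(y)/\nu(x)\le p^{kD}$. Call a window \emph{bad} if it contains a state with $g(x,x)>\kappa$, and \emph{good} otherwise. Pick one such state from each bad window and list them by increasing height. In Lemma~\ref{lem:det} we then have $\rho_j\ge\kappa-\sum_{k\ge1}p^{kD}\ge\kappa/2$. So the number $J$ of good windows satisfies
\begin{equation}\label{eq:J}
J\ge\frac{W}{2D}-1-\frac{2\log L}{\kappa}.
\end{equation}
By~\eqref{eq:g2}, we have $g(x,y)\le2\nu(y)/\nu(x)$ whenever $x$ is in a good window and $y\ne x$.

\begin{claim}
Each good window contains distinct states $x,y$ with $g(x,y)\le\eta$ and $g(y,x)\le\eta$.
\end{claim}

\begin{proof}
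Take the first moment at which the descent is below the window, and the last earlier moment at which it is above. By~\eqref{eq:drop}, the states in between form a path $x=y_0\to\dots\to y_n$ inside the window with $H(x)-H(y_n)\ge D-2$. Thus $g(x,y_n)\le2p^{D-2}\le\eta$. If $g(y_n,x)\le\eta$, take $y=y_n$.

Otherwise let $y=y_l$ be the first state of this path with $g(y_l,x)>p\eta/2$. Since $g(x,x)\le\kappa$, we have $y\ne x$ and $l\ge1$. Now~\eqref{eq:g1} gives $g(y,x)\le(2/p)g(y_{l-1},x)\le\eta$ and $g(x,y)\le\kappa/(p\eta/2)=\eta$.
\end{proof}

Suppose $J\ge1$, and let $S$ consist of one such pair from each good window. Number the good windows $1,\dots,J$ upwards, and let $j(x)$ be the number of the window containing $x\in S$. For distinct $x,y\in S$ we have $g(x,y)\le\eta$ if $j(y)=j(x)$, and $g(x,y)\le2p^{kD}\le\eta^k$ if $j(y)=j(x)-k$. For upward moves we use $g\le1$. Hence, for each $x\in S$,
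\[
\sum_{y\in S\setminus\{x\}}100^{\,j(x)-j(y)}g(x,y)\le10^{-4}+4\sum_{k\ge1}100^{-k}<\frac1{20}.
\]
Sum over the possible orders $x_1,\dots,x_{2J}$ of first visits to the states of $S$. The weights $100^{\,j(x)-j(y)}$ telescope, so the probability that the killed chain covers $S$ is at most
\[
\sum\prod_{l=1}^{2J-1}g(x_l,x_{l+1})\le2J\cdot100^{J-1}\cdot20^{1-2J}\le2^{-J}.
\]
Independently of the letters, the chain survives $L-1$ steps with probability at least $1/e$. Thus $\Pi\le e\,2^{-J}$, which is also true if $J=0$. Together with~\eqref{eq:J}, this proves the proposition.\qed

\section{Examples, proof of Theorems~\ref{thm:counter} and~\ref{thm:sharp}}\label{sec:examples}

In the first two examples the ball around one point is much lighter, at certain scales, than all balls away from it, and the game starts at that point. The maps are $1/2$-Lipschitz on a compact subset of the line, so they extend to contractions of $\R$.

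\subsection{Two polynomials, proof of Theorem~\ref{thm:counter}(a)}

The maps $f_1(x)=x^2$ and $f_2(x)=x^2+3/16$ send $[0,1/4]$ onto $[0,1/16]$ and $[3/16,1/4]$. Let $\Lip(w)$ be the Lipschitz constant of $x\mapsto x\cdot w$ on $[0,1/4]$, and put
\[
\lambda_k:=\Lip(1^k)=2^k4^{1-2^k},\qquad q_k:=\lambda_{k+1}/\lambda_k=2\cdot4^{-2^k}.
\]
Then $1/2=q_0>q_1>\cdots$ and $\Lip(1^k2)=\lambda_{k+1}$. Consider the Markov chain on $\{0,1,\dots\}$ that moves from $k$ to $k+1$ with probability $q_k$, writing the letter $1$, and otherwise moves to $0$, writing $2$. Its stationary distribution is $\pi(k)=\lambda_k/\sum_j\lambda_j$, and $\pi(0)\ge1/2$. Let $\mu_k$ be the law of the letters when the chain starts at $k$. The measure $\mu=\sum_k\pi(k)\mu_k$ is invariant and fully supported.

We check~\eqref{eq:decay}. Since $q_{k+j}\le q_j$ and $1-q_j\ge1/2$, comparing the letters up to the first $2$ gives $\mu_k\le2\mu_0\le4\mu$. Every state moves to $0$ with probability at least $1/2$. So after $n$ steps the chain is within $2^{-n}$ of $\pi$ in total variation, whatever its initial law. These two facts give
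\[
\mu(\sigma^{-|v|-n}[w]\mid[v])\le(1+4\cdot2^{-n})\mu([w]).
\]

Let $r_k=(3/16)^{2^k}$. If $X_0<r_k$, then the last $k+1$ letters are all $1$. Hence $m(r_k)\le\sum_{j>k}\pi(j)\le2\lambda_{k+1}=2^{k+4}16^{-2^k}$, and
\[
\udim\nu\ge\frac{\log16}{\log(16/3)}>\frac32.
\]

Next let $w=1^{k_0}21^{k_1}2\cdots21^{k_n}$ with $n\ge0$. We have $\lambda_k-\lambda_{k+1}\ge\lambda_{k+1}$ and $\mu([1^k2])=\pi(0)\lambda_k$. Hence, for every letter $i$ such that $iw$ contains a $2$,
\[
\mu([iw])\ge\pi(0)\,\lambda_{k_0+1}\cdots\lambda_{k_{n-1}+1}\,\lambda_{k_n}\ge\tfrac12\Lip(w).
\]
Let $y\in\Lambda$ and $0<r\le y$. Starting from the empty word, add letters on the left so that $y$ stays in the image of $\Lambda$, until this image has diameter less than $r$. Call the resulting word $iw$. It contains a $2$, since otherwise $0\in\Lambda\cdot iw$ and $y<r$. Also $\Lip(w)\ge4r$. Thus $\nu(B(y,r))\ge\mu([iw])\ge2r$.

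Apply Proposition~\ref{prop:upper} with $\Lambda_k=\Lambda\setminus B(0,2^{-k})$ and $m_k=2^{-k}$. The starting point $x_0=0$ covers the omitted ball, so almost surely $T_r(\ii,0)\le r^{-1-o(1)}$.\qed

\subsection{A Markov measure, proof of Theorem~\ref{thm:counter}(b)}

Let $r_j=2^{-2^j-2}$, so that $r_{j+1}=4r_j^2$. Put
\[
S=\{0\}\cup\{2^{-k}:k\ge0\},\qquad\Lambda=S\cup\{2\}\cup\{2+r_j:j\ge0\}.
\]
Define $G$ on $S$ by $G(0)=0$ and $G(2^{-k})=r_j$, where $j\ge0$ is least with $k\le2^j$. Among consecutive points of $S$, the value of $G$ changes only between $2^{-2^j-1}$ and $2^{-2^j}$, and there by less than $r_j$. So $G$ is $1/2$-Lipschitz. Writing $x^*=\min\{x,1\}\in S$, set
\[
f_1(x)=f_2(x)=x^*/2,\qquad f_3(x)=2+G(x^*),\qquad f_4(x)=1.
\]
These maps are $1/2$-Lipschitz and their images cover $\Lambda$. Let $\mu$ be the stationary Markov measure with transition matrix
\[
\begin{pmatrix}1/16&0&15/16&0\\0&1/2&0&1/2\\0&0&0&1\\1/4&1/4&1/4&1/4\end{pmatrix}.
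\]
The matrix is primitive, so~\eqref{eq:decay} holds.

From the last $4$ onwards, the past reads $41^k$, $42^k$ or $41^k3$, where exponents denote repetition of the preceding letter. In the first two cases $X_0=2^{-k}$, and in the third $X_0=2+G(2^{-k})$. So $\nu$ is carried by these points. With $\asymp$ denoting equality up to bounded factors,
\[
\nu(\{2^{-k}\})\asymp2^{-k},\qquad\nu(\{2+r_j\})\asymp16^{-2^{j-1}}\asymp r_j^2.
\]
In particular $\nu$ has full support, and a ball of small radius $r$ centred in $S$ has measure at least a constant times $r$. For $r_{j+1}<r\le r_j$ it follows that $m(r)\asymp\nu(B(2,r))\asymp r_{j+1}^2\asymp r_j^4$. Hence $\ldim\nu=2$ and $\udim\nu=4$.

Take $x_0=2$. If $r_{j+1}<2^{-k}\le r_j$, then $\Lambda_k:=\Lambda\setminus B(2,2^{-k})$ consists of $S$ and the points $2+r_l$ with $l\le j$. So Proposition~\ref{prop:upper} applies with $m_k\asymp r_{j+1}$, and almost surely
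\[
T_{2^{-k+2}}(\ii,2)\le r_{j+1}^{-1-o(1)}.
\]
We always have $r_{j+1}\ge4^{-k}$, and $r_{j+1}=2^{-k-1}$ for infinitely many $k$. This gives both bounds.\qed

\subsection{Polynomial mixing, proof of Theorem~\ref{thm:sharp}}

We arrange that long runs of the letter $1$ arrive in large clusters. For $j\ge0$ let $\ell_j=\lceil8^{j/\theta}\rceil+12j+16$ if $\theta>0$, and $\ell_j=2^{j^2}+12j+16$ if $\theta=0$. Let $w_j=c\,8^{-j}/\ell_j$, where $c\ge1$ is chosen so that $\sum_jw_j=1$. Since $\ell_j\ge12j+16$, we have $w_j\ge2^{-\ell_j/2}$.

A random \emph{block} is formed as follows. Choose its \emph{type} $j$ with probability $w_j$. Then concatenate $\ell_j$ independent words $1^R2$, where $R=k$ with probability $2^{-k-2}$ for $0\le k<j$, and $R=j$ otherwise. A block of type $j$ has length at most $(j+1)\ell_j$, so the mean length $M$ is finite. Let $\mu$ be the stationary version of a concatenation of independent blocks. Thus $M\mu([v])$ is the expected number of occurrences of $v$ that begin in the first block of such a concatenation.

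\emph{Dimension.} The word $1^n$ occurs only inside blocks of type at least $n$, so
\[
M\mu([1^n])\le c\sum_{j\ge n}(j+1)8^{-j}=O(n8^{-n}).
\]
Conversely, let $|v|=n$, write $v2=1^{k_1}2\cdots1^{k_q}2$ and put $j=\max_lk_l\le n$. In a block of type $j$, each value $k\le j$ of $R$ has probability at least $4^{-k-1}$, and the value $j$ has probability at least $1/2$. So $q$ given consecutive runs in blocks of type $j$ spell $v2$ with probability at least $4^{j-n}/2$.

If $q\le\ell_j/2$, these runs can be placed inside one block in at least $\ell_j/2$ ways. Then $M\mu([v])\ge8^{-j}4^{j-n}/4\ge8^{-n}/4$. If $q>\ell_j/2$, the first $\lceil q/\ell_j\rceil\le2q/\ell_j$ blocks all have type $j$ with probability at least $2^{-q}\ge2^{-n-1}$, and again $M\mu([v])\ge8^{-n}/4$.

Thus $\mu$ has full support and $\min_{|v|=n}\mu([v])=8^{-n+o(n)}$. The sets $\Lambda\cdot v$ with $|v|=n$ have measure $\mu([v])$, diameter $3^{-n}$ and mutual distance at least $3^{-n}$. So $\dim_{\mathrm M}\nu=\log8/\log3$.

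\emph{Mixing.} Let $Y_t$ be the part of the current block still unread after $t$ letters, with $Y_t=\emptyset$ at the end of a block. This is an irreducible, positive recurrent Markov chain. It is aperiodic, because the block lengths $\ell_1$ and $\ell_1+1$ both occur. Let $Q$ be its transition matrix and $\pi$ its stationary law. Put
\[
e(t)=\|Q^t(\emptyset,\cdot)-\pi\|_1,\qquad
b(t)=\pi\{y:|y|>t\}\le\frac cM\sum_{j:\,(j+1)\ell_j>t}(j+1)8^{-j}.
\]
Both functions decrease to $0$, and $b(t)\le t^{-\theta+o(1)}$. If $|y|\le t$, then $\|Q^{2t}(y,\cdot)-\pi\|_1=e(2t-|y|)\le e(t)$. Given $Y_k$, the letters after time $k$ are independent of the earlier ones. Hence $\alpha(2t)\le e(t)+2b(t)$, so $\mu$ is $\alpha$-mixing and in particular ergodic.

For the rate, note that $Q^t(\emptyset,y)\le\pi(y)/\pi(\emptyset)$ and
\[
Q^{3t}(\emptyset,\cdot)-\pi=\sum_y\big(Q^t(\emptyset,y)-\pi(y)\big)\big(Q^{2t}(y,\cdot)-\pi\big).
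\]
Therefore $e(3t)\le e(t)^2+2b(t)/\pi(\emptyset)$. For $0<\theta'<\theta$ and large $t$, this gives $e(3t)\le\frac123^{-\theta'}e(t)+t^{-\theta'}$. Iterating, $e(t)=O(t^{-\theta'})$. Hence $\alpha(n)\le n^{-\theta+o(1)}$.

\emph{Cover time.} A block has type at least $n$ with probability at most $2c\,8^{-n}/\ell_n$. By the Borel--Cantelli lemma, almost surely for all large $n$, the word $1^n$ does not occur within the first $8^n\ell_n/n^2$ letters.

Let $h=\lceil\log_2(n+1)\rceil$. A $3^{-n-h}$-dense subset of $\Lambda$ has at least $2^h>n$ points in $\Lambda\cdot1^n$. So a $3^{-n-h}$-dense orbit has a point $x_t\in\Lambda\cdot1^n$ with $t\ge n$, which forces $i_{t-n+1}\dots i_t=1^n$. Thus $T_{3^{-n-h}}(\ii,x_0)\ge8^n\ell_n/n^2$ for all large $n$ and all $x_0$. It follows that
\[
\liminf_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\ge\lim_{n\to\infty}\frac{\log(8^n\ell_n)}{n\log3}=\Big(1+\frac1\theta\Big)\frac{\log8}{\log3}.
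\]
For $\theta>0$, Theorem~\ref{thm:main} supplies the matching upper bound.\qed

\section{Open questions}\label{sec:questions}

\begin{ques}
We have not optimised the powers of the logarithm in Theorem~\ref{thm:bernoulli}. What are the best ones, and does the theorem extend to Gibbs measures?
\end{ques}

\begin{ques}
Condition~\eqref{eq:nonnull} is sufficient for the lower bound on every attractor, and Theorem~\ref{thm:counter} shows that some condition is needed. Is it enough that $\mu([wi])\ge e^{-o(|w|)}\mu([w])$?
\end{ques}

\begin{ques}
Does Theorem~\ref{thm:main} hold for systems that contract only on average, so that some maps may expand distances?
\end{ques}

\end{document}
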